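# Boundedness of finite quotients of products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group G act faithfully on two curves of genus at least two. We prove that either (C₁×C₂)/G is rational, or |G| and both genera are at most an explicit absolute constant times its holomorphic Euler characteristic. This proves a conjecture of Bauer and Pignatelli, with a linear bound and in every nonnegative Kodaira dimension. We also treat groups exchanging the factors. As a consequence, the K3 surfaces birational to a finite quotient of a product of curves lie in finitely many families, apart from generalized Kummer and isotrivially elliptic surfaces. Finally, we prove finiteness theorems for product-quotient varieties in every dimension.

## 1. Introduction

We work over ℂ. A *product-quotient variety* is a quotient

$$X=(C_1\times\dots\times C_n)/G,$$

where each $C_i$ is a smooth projective curve of genus $g_i\ge2$, and the finite group $G$ acts faithfully on each $C_i$ and diagonally on the product. Birational invariants, such as $p_g$, $q$, $\chi=\chi(\mathcal O)$, $\kappa$ and the plurigenera $P_m$, are those of a resolution.

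A class of such varieties forms *finitely many families* if the genera $g_i$ are bounded. Then $|G|$ is bounded too, and the covers $C_i\to C_i/G$ have finitely many topological types.

### Previous results

Garbagnati and Penegini [GP] classified the K3 surfaces obtained from two curves and a cyclic group of order $p$ or $2p$. They proved finiteness for $p_g=1$, $q=0$ and groups of prime order, and left other groups open. Moonen [Mo] constructed 144 families of K3 surfaces using cyclic groups.

For arbitrary groups, Bauer and Pignatelli [BP1] gave an algorithm listing the regular product-quotient surfaces when both $\chi$ and $K^2$ of the minimal resolution are prescribed. See [FP] for groups exchanging the factors. However, the resolution can be far from a minimal surface, with very negative $K^2$. So this does not give finiteness even for surfaces of general type with $p_g=0$, of which 75 families are known [BP2].

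To address this, Bauer and Pignatelli introduced an invariant $\gamma(X)$ of the singularities. By the formulas in [BP2, §4] and Noether's formula,

$$\gamma(X)=\tfrac12e(X)-2\chi(X),$$

where $e(X)$ is the Euler number of the singular quotient. They proved finiteness in general type for fixed $(p_g,q,\gamma)$, and made the following conjecture.

**Conjecture** [BP2, §4]. *There is an explicit function $\Gamma$ such that $\gamma(X)\le\Gamma(p_g,q)$ for every product-quotient surface of general type.*

They proved it under additional hypotheses. See [Fa] for recent work on the related minimality problem. In dimension three, Favale, Gleissner and Pignatelli [FGP] found twelve families of numerical Calabi–Yau product-quotients, meaning that $p_g=1$ and $h^{1,0}=h^{2,0}=0$.

### New results

Put $c_0=10^{10^{28}}$.

**Theorem A.** *If a product-quotient surface $X$ is not rational, then each of*

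$$K_X^2=\frac{8(g_1-1)(g_2-1)}{|G|},\qquad g_1,\qquad g_2,\qquad |G|,\qquad\gamma(X)$$

*is at most $c_0\,\chi(X)$.*

Thus the conjecture holds with $\Gamma(p_g,q)=c_0(1-q+p_g)$, and the nonrational product-quotient surfaces with given $\chi$ form finitely many families.

Linear growth is optimal, since $K_X^2=8\chi$ for free actions. Rational surfaces must be excluded. Indeed, let $\mathbb Z/p$ act in the same way on two copies of $y^2=x^p-1$. Then $\chi=1$, while $K_X^2=2(p-3)^2/p$.

**Corollary B.** *Let $S$ be a smooth projective surface that is not ruled and has no isotrivial fibration of genus one. Then every isotrivial fibration on a blow-up of $S$ has fibre genus at most $c_0\,\chi(S)$.*

Call a surface *exceptional* if it is birational to a ruled surface, to a finite quotient of an abelian surface, or to a surface with an isotrivial fibration of genus one. Surfaces of general type are never exceptional. A finite group of automorphisms of $C_1\times C_2$ acts *minimally* if the subgroup preserving the factors acts faithfully on each.

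**Theorem C.** *There is an absolute constant $c$ with the following property. Let $g_1,g_2\ge2$, and let a finite group $\tilde G\subset\operatorname{Aut}(C_1\times C_2)$ act minimally, possibly exchanging the factors. If the quotient $X$ is not exceptional, then $g_1,g_2,|\tilde G|\le c\,\chi(X)$.*

**Corollary D.** *Let a K3 surface be birational to the quotient of a product of two curves, of any genera, by any finite group. Then it is birational to a quotient of an abelian surface, or it has an isotrivial fibration of genus one, or it belongs to one of finitely many families.*

The first two cases arise from factors of genus one. Kummer surfaces also occur with unbounded genera. Let $A\to J(C_0)$ be an isogeny onto a genus two Jacobian, with kernel $\Lambda$, and let $C\subset A$ be the preimage of a symmetric theta divisor. The sum map $C\times C\to A/\pm1$ has degree $4|\Lambda|$. It is therefore birationally the quotient by the group generated by the translations $(\lambda,-\lambda)$, by $(-1,-1)$, and by the exchange of factors.

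**Theorem E.** *Fix $n\ge2$ and $v>0$. Each of the following classes of $n$-dimensional product-quotient varieties forms finitely many families:*

1. *those of Kodaira dimension zero;*
2. *those of general type whose resolution has canonical volume at most $v$;*
3. *those with $0<p_g\le v$ and $h^{2,0}\le v$.*

*In particular, there are finitely many families of numerical Calabi–Yau product-quotients in each dimension.*

The constant $c_0$ is far too large for a computer classification, and we do not make the bounds in Theorems C and E explicit. We treat only Galois quotients. Whether every K3 surface is *dominated* by a product of curves [Mo, §7] is not settled here.

### Method

The holomorphic Lefschetz formula writes $8\chi/K_X^2$ as a sum over $G$. We show that, uniformly in $G$, this sum is concentrated on boundedly many elements. If the sum is small, these elements generate a subgroup of index less than 210 with a large centre. That centre acts on the corresponding quotient surface, which is impossible for a non-ruled surface with small $\chi$. The idea of using the automorphisms $1\times g$ to bound the group comes from [GP, §4].

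## 2. Two estimates

In §§2–4, $X=(C_1\times C_2)/G$ is a product-quotient surface. Put $u_i=g_i-1$. Hurwitz's bound is $|G|\le84u_i$. For $g\in G$ put

$$L_i(g)=1-\operatorname{tr}\big(g\mid H^1(C_i,\mathcal O)\big),\qquad \ell_i=-L_i/u_i,\qquad w=|\ell_1\ell_2|.$$

These are class functions, and $\ell_i(1)=1$.

For a subgroup $H\subset G$ let $X_H=(C_1\times C_2)/H$. Quotient singularities are rational, so the Künneth formula gives

$$\mu(H):=\sum_{g\in H}\ell_1(g)\ell_2(g)=\frac{|H|\,\chi(X_H)}{u_1u_2}=\frac{8\chi(X_H)}{K_{X_H}^2}.\tag{1}$$

Norms of functions on $G$ are taken with respect to counting measure.

**Lemma 1.** *The restriction of $\ell_i$ to $G\setminus\{1\}$ has $\ell^{3/2}$-norm, and hence $\ell^2$-norm, at most $252$. For every $\delta>0$ there is a conjugation-invariant subset $\Sigma_\delta\subset G$ such that $|\Sigma_\delta|\le10^{15}\delta^{-3}$ and*

$$|\mu(G)-\mu(H)|\le\delta\quad\text{for every subgroup }H\supset\Sigma_\delta.$$

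*Proof.* Drop the index $i$. Let $C/G$ have genus $h$, and let $m_1,\dots,m_r$ be the branching orders. Then

$$\Theta:=\frac{2u}{|G|}=2h-2+\sum_j\Big(1-\frac1{m_j}\Big).$$

We have $\Theta\ge r/2$ if $h\ge1$. If $h=0$, then $\Theta\ge1/42$ for $r=3$, $\Theta\ge1/6$ for $r=4$, and $\Theta\ge r/10$ for $r\ge5$. In all cases $r\le126\,\Theta$, that is, $r|G|\le252u$.

By the holomorphic Lefschetz formula, $L=\sum_p\varphi_p$ on $G\setminus\{1\}$. Here $p$ runs over the ramification points, and $\varphi_p$ is supported on $G_p\setminus\{1\}$. If $|G_p|=m$, its values are $1/(1-\zeta)$, with $\zeta$ running once over the nontrivial $m$-th roots of unity. Since $|1-e^{2\pi ik/m}|\ge4k/m$ for $1\le k\le m/2$,

$$\|\varphi_p\|_{3/2}^{3/2}\le2\sum_{k\ge1}\Big(\frac m{4k}\Big)^{3/2}\le m^{3/2}.$$

There are $|G|/m_j$ points over the $j$-th branch point. The triangle inequality now bounds the norm of $L$ on $G\setminus\{1\}$ by $r|G|\le252u$. This is the first assertion.

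By Cauchy–Schwarz, $\sum_{g\ne1}w(g)^{3/4}\le252^{3/2}<K:=5000$. Set

$$\Sigma_\delta=\{g\ne1: w(g)>(\delta/K)^4\}.$$

Then $|\Sigma_\delta|\le K^4\delta^{-3}\le10^{15}\delta^{-3}$. The sum of $w$ over the remaining nonidentity elements is at most $(\delta/K)\sum_{g\neq1} w(g)^{3/4}\le\delta$. ∎

**Lemma 2.** *Suppose $\mu(H)<1/21$. Then, for $i=1,2$, we have $C_i/H\cong\mathbb P^1$, the cover $C_i\to C_i/H$ has at most seven branch points, and $u_i<\frac52|H|$. In particular, $q(X_H)=0$ and $[G:H]<210$.*

*Proof.* Let $W=H^1(C_1,\mathcal O)$. If $g$ has eigenvalues $e^{2\pi i\theta_a}$ on $W$, with $0\le\theta_a<1$, put $\operatorname{age}(g)=\sum_a\theta_a$. For $g\ne1$, the topological Lefschetz formula gives $\operatorname{Re}\operatorname{tr}(g|W)\le1$. Hence

$$\operatorname{age}(g)\ge\frac1{2\pi}\sum_a(1-\cos2\pi\theta_a)\ge\frac{u_1}{2\pi}>\frac{u_1}7.$$

Let $\pi:C_2\to C_2/H$ have $r$ branch points and base of genus $h$. By the Chevalley–Weil formula, the bundle $(\pi_*\mathcal O\otimes W)^H$ has rank $g_1$ and degree $-\sum_{j=1}^r\operatorname{age}(\sigma_j)$, for suitable generators $\sigma_j$ of the stabilizers. Riemann–Roch gives

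$$\chi(X_H)=(1-h)-\chi\big((\pi_*\mathcal O\otimes W)^H\big)=u_1(h-1)+\sum_j\operatorname{age}(\sigma_j)\ge u_1\Big(h-1+\frac r7\Big).$$

Also $0<u_2/|H|\le h-1+r/2$. If $h\ge1$ or $r\ge8$, it follows that

$$\mu(H)\ge\frac{h-1+r/7}{h-1+r/2}\ge\frac1{21}.$$

So $h=0$ and $r\le7$, whence $u_2<\frac52|H|$ and $|G|\le84u_2<210|H|$. The argument is symmetric in the two curves. ∎

Lemma 2 shows that $\chi(X_H)\ge1$ always: either $\mu(H)>0$ or $q(X_H)=0$.

Put $b_0=10^{10^{23}}$, and write $Z_G(H)$ for the centralizer of $H$ in $G$.

**Lemma 3.** *Suppose $\mu(G)<1/100$, and let $N_0=\langle\Sigma_{1/100}\rangle$. Then $[G:N_0]<210$ and $[G:Z_G(N_0)]\le b_0$. In particular, $G$ has an abelian subgroup of index at most $210b_0$.*

*Proof.* By Lemma 1, $\mu(N_0)<1/50$, so Lemma 2 applies. The group $Z_G(N_0)$ is the kernel of the conjugation action on $\Sigma_{1/100}$, a set of at most $10^{21}$ elements. Its index is therefore at most $(10^{21})!\le b_0$. The subgroup $N_0\cap Z_G(N_0)$ is abelian. ∎

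## 3. Large abelian groups of automorphisms

We use standard facts on elliptic surfaces from [BHPV, Ch. V].

**Lemma 4.** *Let a finite abelian group $Z$ act faithfully on a minimal non-ruled projective surface $S$, with $|Z|>16000\,\chi(S)$. Then $S$ is abelian, or bielliptic, or has $\kappa=1$ and isotrivial Iitaka fibration. If moreover $q(S)=0$, this fibration has base $\mathbb P^1$ and at least five multiple fibres.*

*Proof.* Write $\chi=\chi(S)$. In general type, Xiao's theorem [Xi] and the Bogomolov–Miyaoka–Yau inequality give

$$|\operatorname{Aut}S|\le42^2K_S^2\le15876\,\chi.$$

A finite group of automorphisms of a K3 surface has order at most $3840$ [Kon]. Passing to the K3 cover also excludes Enriques surfaces.

It remains to consider $\kappa(S)=1$. The group $Z$ preserves the Iitaka fibration. Let $\bar Z$ be its image in the automorphism group of the base, let $Z_0$ be the kernel, and let $T\subset Z_0$ be the subgroup of fibrewise translations. Then $T$ is a group of torsion sections of the Jacobian fibration $J$, and $e(J)=e(S)=12\chi$.

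Suppose the $j$-invariant is nonconstant. Then $[Z_0:T]\le2$. Choose $t\in T$ of maximal order $d$, so that $|T|\le d^2$. The pair $(J,t)$ defines a map from the base to the modular curve $X_1(d)$. This map is $\bar Z$-invariant, because $Z$ commutes with $t$. The degree of $X_1(d)\to X(1)$ is at least $3d^2/\pi^2>d^2/4$. Thus

$$12\chi\ge\deg j\ge|\bar Z|\,|T|/4\ge|Z|/8,$$

a contradiction. So the fibration is isotrivial.

Now assume $q(S)=0$. The base is $\mathbb P^1$ and $\chi\ge1$, so $J$ has a singular fibre. Since $j$ is constant, all its singular fibres are additive, with Euler number at most $10$. Torsion sections inject into the component group of an additive fibre. Hence $|T|\le4$, $|Z_0|\le24$, and $|\bar Z|>600\chi$.

An abelian subgroup of $\mathrm{PGL}_2$ of this order is cyclic, and acts freely outside two points, say $0$ and $\infty$. It permutes the singular fibres of $J$, of which there are at most $12\chi$. They therefore lie over $\{0,\infty\}$. Thus $12\chi\le20$, so $\chi=1$ and both these fibres are singular. The fibres of $S$ over $0$ and $\infty$ are then additive, hence not multiple.

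Since $\kappa(S)=1$ and $\chi=1$, the canonical bundle formula shows that $S$ has a multiple fibre. Its $\bar Z$-orbit consists of more than $600$ multiple fibres. ∎

**Lemma 5.** *If $X$ is not ruled, then every subgroup $H\subset G$ satisfies*

$$\mu(H)\ge\frac1{10^5\,[G:Z_G(H)]}.$$

*Proof.* We may assume $\mu(H)<1/21$. Then $q(X_H)=0$ and $u_i<\frac52|H|$. The surface $X_H$ dominates $X$, so it is not ruled. Let $S$ be its minimal model. The centre $Z$ of $H$ acts faithfully on $X_H$ by $z\cdot[x,y]=[zx,y]$, and hence acts faithfully on $S$.

We claim that $|Z|\le16000\,\chi(X_H)$. Otherwise Lemma 4 gives a genus one fibration $f:S\to\mathbb P^1$ with at least five multiple fibres. Choose a finite Galois cover $E\to\mathbb P^1$ whose branching orders are exactly the multiplicities of the fibres. It exists because a cocompact Fuchsian group has a torsion-free normal subgroup of finite index. We have $g(E)\ge2$, and the normalization of $S\times_{\mathbb P^1}E$ is étale over $S$.

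The rational map $C_1\times C_2\dashrightarrow S$ is defined outside a finite set. So this cover pulls back to a finite étale cover of $C_1\times C_2$. A component of the pullback is dominated by a product $C_1'\times C_2'$ of étale covers. By de Franchis' theorem, the resulting map $C_1'\times C_2'\to E$ factors through one projection.

Therefore $f$ contracts the general fibre of one of the maps $X_H\to C_i/H$. These fibres have genus at least two, while the general fibre of $f$ has genus one. This contradiction proves the claim.

Now (1) gives

$$\mu(H)\ge\frac{|H|\,|Z|}{16000\cdot\frac{25}4|H|^2}=\frac1{10^5[H:Z]},$$

and $[H:Z]\le[G:Z_G(H)]$. ∎

## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* We first show that

$$K_X^2\le10^{8\cdot10^{27}}\chi(X).\tag{2}$$

By (1) we may assume $\mu(G)<1/100$. Then $q(X)=0$. Since $X$ is not rational, it is not ruled, and Lemma 5 applies.

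Put $b_k=b_0^{5^k}$. Starting with the group $N_0$ of Lemma 3, we construct subgroups $N_0\subsetneq N_1\subsetneq\cdots$ with $[G:Z_G(N_k)]\le b_k$. Given $N_k$, put $\delta_k=1/(2\cdot10^5b_k)$.

If $\Sigma_{\delta_k}\subset N_k$, we stop. In that case Lemmas 1 and 5 give

$$\mu(G)\ge\mu(N_k)-\delta_k\ge\delta_k.$$

Otherwise choose $g\in\Sigma_{\delta_k}\setminus N_k$ and set $N_{k+1}=\langle N_k,g\rangle$. The conjugacy class of $g$ has at most

$$|\Sigma_{\delta_k}|\le8\cdot10^{30}b_k^3\le b_k^4$$

elements. Hence $[G:Z_G(N_{k+1})]\le b_k^5=b_{k+1}$.

Each step at least halves the index in $G$, and $[G:N_0]<2^8$. So the process stops at some $k\le7$, and

$$K_X^2=8\chi(X)/\mu(G)\le16\cdot10^5\,b_7\,\chi(X).$$

Since $5^7=78125$, this proves (2).

Hurwitz's bound gives $u_i\le\frac{21}2K_X^2$ and $|G|\le882K_X^2$. Finally, the topological Lefschetz formula and Lemma 1 give

$$e(X)=\frac4{|G|}\sum_g\operatorname{Re}L_1(g)\operatorname{Re}L_2(g)\le\frac{K_X^2}2\sum_gw(g)\le\frac{1+252^2}2K_X^2.$$

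Thus $\gamma(X)\le2\cdot10^4K_X^2$. All the stated bounds follow from (2). ∎

*Proof of Corollary B.* An isotrivial fibration with fibre $F$ of genus at least two is birational to $(F\times C)/G\to C/G$. Here the monodromy group $G$ acts faithfully on both curves [Se]. The other projection has general fibre $C$, so the hypotheses force $g(C)\ge2$. Apply Theorem A. ∎

## 5. Groups exchanging the factors

We use P. M. Neumann's theorem [Ne]. Let $k(K)$ denote the number of conjugacy classes of a finite group $K$. If $k(K)\ge\varepsilon|K|$, then $K$ has a normal subgroup $N$ such that $[K:N]$ and $|[N,N]|$ are bounded in terms of $\varepsilon$.

*Proof of Theorem C.* Every automorphism of $C_1\times C_2$ preserves or exchanges the factors [Ca, Cor. 3.9]. By Theorem A we may assume that $C_1=C_2=C$, and that the factor-preserving subgroup $G\subset\tilde G$ has index two. Put

$$u=g(C)-1,\qquad V=u^2/|G|,\qquad X^0=(C\times C)/G.$$

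By Hurwitz's bound it suffices to bound $V/\chi(X)$. A non-exceptional surface has $\chi\ge1$. Suppose, for a contradiction, that there is a sequence of non-exceptional quotients with $\chi(X)=o(V)$. Then $V\to\infty$. Below, "bounded" means bounded along this sequence.

*Step 1: a large abelian subgroup.* The surface $X^0$ is not ruled, so $\chi(X^0)\ge8V/c_0$. By the Künneth formula, an element $\tau\in\tilde G\setminus G$ has alternating trace $L_1(\tau^2)$ on $H^*(C\times C,\mathcal O)$. Hence

$$2\chi(X)-\chi(X^0)=\frac1{|G|}\sum_{\tau\notin G}L_1(\tau^2).$$

Let $P(g)$ be the number of square roots of $g$ in $\tilde G$. The Frobenius–Schur formula gives $\sum_gP(g)^2\le|\tilde G|\,k(\tilde G)$. Lemma 1 gives $\|L_1\|_2\le253u$. By Cauchy–Schwarz,

$$\frac{8V}{c_0}-2\chi(X)\le506\,u\sqrt{k(\tilde G)/|\tilde G|}.$$

Since $V/u=u/|G|\ge1/84$, we conclude that $u/|G|$ is bounded and that $k(\tilde G)/|\tilde G|$ is bounded away from zero.

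The first fact bounds the genus of $C/G$ and the number of branch points. So $\tilde G$ has a bounded number of generators. The second gives a subgroup $N$ as in Neumann's theorem. It too has a bounded number of generators, and each of them has at most $|[N,N]|$ conjugates in $N$. Thus its centre $Z(N)$ has bounded index. So $A=Z(N)\cap G$ is an abelian normal subgroup of $\tilde G$ of bounded index.

*Step 2: a cover with many automorphisms.* Let $A_1,A_2\subset\operatorname{Aut}C$ be the two projections of $A$. The group $\tilde G$ normalizes $A_1\times A_2$, and minimality gives $\tilde G\cap(A_1\times A_2)=A$. Put

$$W=(C\times C)/A,\qquad B=(A_1\times A_2)/A,\qquad Q=\tilde G/A.$$

Then $B\rtimes Q$ acts faithfully on $W$, and $W/Q=X$. The order $|B|=|A|$ is comparable to $V$.

Pass to a subsequence on which $Q$ is a fixed group and, for each $\sigma\in Q$, the index $[B:B^\sigma]$ is either bounded or tends to infinity. The elements of the first kind form a normal subgroup $Q_0$. The group $B^{Q_0}$ has bounded index in $B$, and acts faithfully on $Y=W/Q_0$.

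Since $u/|A|$ is bounded, the Chevalley–Weil formula bounds the multiplicity of each character of $A_i$ in $H^*(C,\mathcal O)$. So the $B$-eigenspaces of $H^*(W,\mathcal O)$ have bounded dimension. An element $\sigma\in Q$ permutes these eigenspaces, and fixes exactly $|B^\sigma|$ characters. For $\sigma\notin Q_0$ its alternating trace is therefore $o(|B|)$. It follows that

$$|Q_0|\,\chi(Y)=|Q|\,\chi(X)+o(|B|)=o(|B^{Q_0}|).$$

The surface $Y$ dominates $X$, so it is not ruled. By Lemma 4, its minimal model is eventually abelian, bielliptic, or isotrivially elliptic with $\kappa=1$.

In the first case $X=Y/(Q/Q_0)$ is exceptional. In the other two cases the Albanese or Iitaka fibration is invariant under $Q/Q_0$. It induces a fibration on a model of $X$ whose general fibres are finite quotients of a fixed elliptic curve. Again $X$ is exceptional, a contradiction. ∎

*Proof of Corollary D.* If a factor is rational, the quotient is ruled. If both factors have genus one, it is a quotient of an abelian surface. If $g_1=1<g_2$, the group preserves the projection to $C_2$, and the quotient is again exceptional.

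If $g_1,g_2\ge2$, let $K_i$ be the subgroup of elements acting on $C_i$ alone. Then $K_1\times K_2$ is normal in the given group, and the quotient group acts minimally on $C_1/K_1\times C_2/K_2$. Either we are in one of the previous cases, or Theorem C applies with $\chi=2$. ∎

## 6. Higher dimensions

We use the standard criterion for a pluricanonical form to be regular on a resolution of a toric singularity. Consider the affine toric variety of the positive orthant with respect to a lattice $N\subset\mathbb Q^d$, multiplied by a polydisc with coordinates $y$. Write an $m$-canonical form locally as

$$\sum_ac_a(y)z^a\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}\wedge dy\Big)^{\otimes m}.$$

Its order along the divisor given by a primitive vector $\nu\in N$ is $\min_{c_a\ne0}\langle a,\nu\rangle-m$. So it is regular on a resolution if and only if

$$\langle a,\nu\rangle\ge m\quad\text{whenever }c_a\ne0\text{ and }0\ne\nu\in N\cap\mathbb R_{\ge0}^d.\tag{3}$$

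**Proposition 6.** *Let $X_k$ be a sequence of $n$-dimensional product-quotient varieties, with groups $G_k$, such that $\kappa(X_k)\ge0$ and $\max_ig_i\to\infty$. Suppose that the surfaces $(C_i\times C_j)/G_k$, for $i\neq j$, have bounded $\chi$. Then $|G_k|\to\infty$, and there are $m\ge1$ and $c>0$ such that*

$$P_m(X_k)\ge c\,|G_k|^{n-1}$$

*along a subsequence. If all $p_g(X_k)>0$, one can take $m=1$.*

The limiting argument below is in the spirit of Lawrence's finiteness theorem for closed subgroups of a torus [La].

*Proof. Step 1: the limit group.* Let $\mu_{ij}$ be the function (1) for the pair $C_i,C_j$. Hurwitz's bound gives $\mu_{ij}(G_k)=O(1/\max(u_i,u_j))$. Apply Lemma 2 to a pair containing the curve of largest genus. It gives $|G_k|\to\infty$. Hence all $u_i\to\infty$ and all $\mu_{ij}(G_k)\to0$.

By Lemmas 2 and 3, for large $k$ each $C_i$ is a $G_k$-cover of $\mathbb P^1$ with at most seven branch points, and $G_k$ has an abelian subgroup of bounded index.

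Moving the branch points deforms $X_k$ locally trivially, and so deforms a resolution. This preserves plurigenera [Si]. We may therefore assume that all these covers are unramified over a fixed curve $P^\circ=\mathbb P^1\setminus\{7\text{ points}\}$.

Let $F$ be the free product of $n$ copies of $\pi_1(P^\circ)$. Monodromy gives surjections $F\to G_k$. Pass to a subsequence such that each element of $F$ is either eventually trivial or eventually nontrivial in $G_k$. Let $\Gamma$ be the quotient of $F$ by the eventually trivial elements.

The group $F$ has finitely many subgroups of each index. So we may assume that a fixed subgroup of finite index has abelian image in every $G_k$, and hence in $\Gamma$. Thus $\Gamma$ is virtually abelian and finitely generated, so finitely presented. For large $k$ we therefore have $G_k=\Gamma/\Lambda_k$. Each nontrivial element of $\Gamma$ lies in only finitely many $\Lambda_k$, and $\Gamma$ is infinite.

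Choose a free abelian normal subgroup $T\subset\Gamma$ of finite index. Put

$$\Gamma_0=Z_\Gamma(T),\qquad A=Z(\Gamma_0)\supset T,\qquad Q=\Gamma/\Gamma_0.$$

The finite group $Q$ acts faithfully on $A\otimes\mathbb Q$.

Every element of $\Gamma_0$ has finitely many conjugates in $\Gamma$. So the commutators of elements of $\Gamma$ with a finite generating set of $\Gamma_0$ form a finite set. For large $k$, the normal subgroup $\Lambda_k$ contains no nontrivial element of this set, and hence centralizes $\Gamma_0$. Since $T\subset\Gamma_0$, this gives $\Lambda_k\subset A$.

Put $H_k=\Gamma_0/\Lambda_k$ and $A_k=A/\Lambda_k$. For $1\ne\sigma\in Q$, the subgroup $(1-\sigma)^2A$ is infinite, because $\sigma$ acts semisimply and nontrivially on $A\otimes\mathbb Q$. Therefore

$$|(1-\sigma)A_k|\ge|(1-\sigma)^2A_k|\longrightarrow\infty.\tag{4}$$

An element of $G_k$ with image $\sigma$ has at least $|(1-\sigma)A_k|$ conjugates. So for large $k$, the set $\Sigma_{1/100}$ of every pair $C_i,C_j$ lies in $H_k$. Lemmas 1 and 2 then give $C_i/H_k\cong\mathbb P^1$ for all $i$. Hence

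$$Y_k=(C_1\times\dots\times C_n)/H_k$$

has irregularity zero. Also $X_k=Y_k/Q$.

*Step 2: the $Y_k$ are abelian covers of one variety.* Let $U=(P^\circ)^n$, with its homomorphism $\pi_1(U)\to\Gamma^n$, and let $\Delta$ denote the diagonal. Over $U$, the variety $Y_k$ is the cover attached to the set $\Gamma^n/(\Delta(\Gamma_0)\Lambda_k^n)$.

Let $Y^\circ$ be the finite cover attached to $\Gamma^n/(\Delta(\Gamma_0)A^n)$. It is independent of $k$. It is connected and has irregularity zero, because $Y_k$ dominates it. Since $A$ is central in $\Gamma_0$, we obtain a homomorphism

$$\pi_1(Y^\circ)\longrightarrow B:=\Delta(\Gamma_0)A^n/\Delta(\Gamma_0)\cong A^{n-1}.$$

Over $Y^\circ$, the variety $Y_k$ is the associated Galois cover with group $B_k=B/M_k$, where $M_k=\Lambda_k^{n-1}$. The action of $Q$ on $Y_k$ normalizes $B_k\cong A_k^{n-1}$ and induces the natural action on it. The order $|B_k|$ is a fixed multiple of $|G_k|^{n-1}$.

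Fix a smooth projective compactification $\bar Y$ of $Y^\circ$ with simple normal crossing boundary. Let $\delta_j\in B$ be the images of the meridians of its finitely many boundary components.

*Step 3: many forms on $Y_k$.* Fix one large index $k_0$. For some $m$, a resolution of $Y_{k_0}$ carries a nonzero $m$-canonical form $s$. We take $m=1$ if $p_g(X_{k_0})>0$. We may assume that $s$ is an eigenform for $B_{k_0}$. View it as a multivalued form on $Y^\circ$, with monodromy character $\psi_0\in\hat B=\operatorname{Hom}(B,U(1))$.

Put $\varepsilon=m/(2|B_{k_0}|)$, and consider the nonempty open set

$$\mathcal U=\{\psi_0e^{2\pi i\xi}:\ \xi\in\operatorname{Hom}(B,\mathbb R),\ |\xi(\delta_j)|<\varepsilon\text{ for all }j\}\subset\hat B.$$

We claim that for large $k$, every $\psi\in\mathcal U\cap\hat B_k$ is the character of a nonzero regular $m$-canonical form on a resolution of $Y_k$.

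Write $\psi=\psi_0e^{2\pi i\xi}$ as above. Both characters have finite order, so $\xi$ is rational. Since $H^1(\bar Y,\mathbb Q)=0$, the class of $\xi$ in $H^1(Y^\circ,\mathbb Q)$ equals $\frac1{2\pi i}d\log f$, where $f$ is a root of an invertible regular function on $Y^\circ$. Then $sf$ has character $\psi$. It therefore defines a rational form on $Y_k$, regular over $Y^\circ$.

Near a boundary point with local equation $z_1\cdots z_d=0$, write $\delta(\nu)=\sum_j\nu_j\delta_j$ for $\nu\in\mathbb Z^d$. The normalization of $\bar Y$ in $Y_k$ is locally toric, with lattice $N_k=\delta^{-1}(M_k)$. Up to a unit, $f=z^b$ with $b_j=\xi(\delta_j)$.

Let $a$ be an exponent occurring in $s$. Apply (3) on $Y_{k_0}$ to $|B_{k_0}|$ times a coordinate vector. This gives $a_j\ge2\varepsilon$ for every $j$. Now let $0\ne\nu\in N_k\cap\mathbb R^d_{\ge0}$.

- If $\delta(\nu)=0$, then $\nu\in N_{k_0}$ and $\langle b,\nu\rangle=0$. Hence $\langle a+b,\nu\rangle\ge m$.
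- Otherwise $\delta(\nu)\in M_k\setminus\{0\}$. Only finitely many elements of $B$ are sums of fewer than $m/\varepsilon$ of the $\delta_j$. For large $k$, no nonzero one lies in $M_k$. Hence $\sum_j\nu_j\ge m/\varepsilon$, and $\langle a+b,\nu\rangle\ge\varepsilon\sum_j\nu_j\ge m$.

By (3), the claim follows.

The uniform probability measures on $\hat B_k$ converge weakly to Haar measure on $\hat B$, since each nontrivial Fourier coefficient eventually vanishes. So $|\mathcal U\cap\hat B_k|\ge c_1|B_k|$ for some $c_1>0$ and all large $k$. By (4), only $o(|B_k|)$ characters have a nontrivial stabilizer in $Q$.

Choose one of our eigenforms for each free $Q$-orbit meeting $\mathcal U\cap\hat B_k$, and sum its $Q$-translates. These sums are nonzero and linearly independent. We obtain a space of $G_k$-invariant $m$-canonical forms on $\prod C_i$, regular on a resolution of $Y_k$, of dimension at least $c_2|G_k|^{n-1}$ with $c_2>0$.

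*Step 4: descent to $X_k$.* Call a point of $\prod C_i$ *bad* if its stabilizer is not contained in $H_k$. Away from the images of bad points, $Y_k\to X_k$ is étale. It suffices to show that regularity over the images of bad points imposes only $o(|G_k|^{n-1})$ linear conditions.

Let $p$ be bad. Its stabilizer is cyclic, say of order $d_p$, and acts faithfully on each local coordinate. So in (3), every nonintegral vector $\nu$ has all coordinates at least $1/d_p$. Integral vectors impose no condition on a form regular on $\prod C_i$. Thus only invariant monomials with all exponents in $[0,md_p)$ can violate (3). There are $m^nd_p^{n-1}$ such monomials. The orbit of $p$ has $|G_k|/d_p$ points, so the total number of conditions is at most

$$\frac{m^n}{|G_k|}\sum_{p\text{ bad}}d_p^n.$$

Bad points lie in at most $7^n$ fibres of $\prod C_i\to(\mathbb P^1)^n$. A fibre with branching orders $m_1,\dots,m_n$ has $|G_k|^n/\prod m_i$ points, and $d_p^n\le\prod m_i$ on it. The number of conditions is therefore at most $(7m)^n\beta_k|G_k|^{n-1}$, where $\beta_k$ is the largest proportion of bad points in a fibre.

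To bound $\beta_k$, fix $p_1\in C_1$, $p_2\in C_2$ and $1\ne\sigma\in Q$. Let $a,a'\in A_k$, and suppose that the stabilizers of $(p_1,ap_2)$ and $(p_1,a'p_2)$ each contain an element with image $\sigma$. These elements have the form

$$aya^{-1}=((1-\sigma)a)\,y,\qquad a'y'a'^{-1}=((1-\sigma)a')\,y',$$

where $y$ and $y'$ fix $p_2$. Stabilizers on a curve are cyclic. So $y$ commutes with $y'$, and the two displayed elements commute with each other. Comparing the two products gives $(1-\sigma)^2(a-a')=0$.

Averaging over translates of the second coordinate by $A_k$, and using (4), we get

$$\beta_k\le\sum_{\sigma\ne1}\frac1{|(1-\sigma)^2A_k|}\longrightarrow0.$$

This proves the proposition. ∎

*Proof of Theorem E.* We check that an unbounded sequence in any of the three classes contradicts Proposition 6. Write $X_{ij}=(C_i\times C_j)/G$. Pulling back two-forms gives $\chi(X_{ij})\le1+h^{2,0}(X)$.

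In class 1, all plurigenera are at most one. If $n=2$, then $\chi(X)\le2$. If $n\ge3$, the general fibre of $X\to X_{ij}$ is the product of the remaining curves, which is of general type. Kollár's subadditivity theorem [Kol] gives $\kappa(X)\ge n-2+\kappa(X_{ij})$. So $X_{ij}$ is ruled and $\chi(X_{ij})\le1$.

Class 2 is birationally bounded, because this holds for all varieties of general type of fixed dimension and bounded volume [HM], [Ta]. Hence $h^{2,0}$ and each $P_m$ are bounded on it.

In class 3, apply the proposition with $m=1$. ∎
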